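# Unconditional Convergence of Incomplete Selected Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incomplete selected inversion approximates the entries of $(H-zI)^{-1}$ needed in electronic structure calculations at a cost linear in the size of the sparse Hamiltonian $H$. Its known error bound, due to Etter, depends on two conjectures about the discarded entries and on an assumption about the graph of $H$. We show that both conjectures fail for ordinary nested dissection in three dimensions, even for positive definite matrices with condition number below 1000. We also show that both hold once each separator is listed in bit-reversal order. The result is an unconditional error bound with optimal exponent and the same asymptotic cost. A supernodal variant has constants that are uniform in $z$ and is asymptotically faster when combined with fast matrix multiplication.

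## 1. Introduction

In tight binding and density functional theory, energies, densities and forces are read off from a few entries of functions $f(H)$ of a sparse symmetric matrix $H\in\mathbb R^{n\times n}$. The PEXSI method [LCYH13] approximates $f$ by a sum of simple poles. What remains is to evaluate
$$A^{-1}(i,j),\qquad A=H-zI,$$
on the diagonal and at the nonzeros of $H$, for several shifts $z$. Selected inversion [TFC73, ET75] extracts these entries from a factorization $A=LDL^T$. With nested dissection [Geo73] it takes $\mathcal O(n^{3/2})$ operations in dimension $d=2$ and $\mathcal O(n^2)$ for $d=3$.

### 1.1. Linear-scaling selected inversion

Etter [Ett20] proved that the entries of $L$ decay exponentially in the level-of-fill, at a rate $g$ given by a Green's function. He proposed to discard everything above level $c$, both in the factorization and in the inversion. This costs $\mathcal O(nc^{2d-3})$ operations for $d=2,3$. His main theorem bounds the error by $e^{-2gc}$, up to an arbitrarily small loss in the rate, under three hypotheses:

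* **(C1)** The entries discarded by the factorization decay at rate $g$ in the level-of-fill.
* **(C2)** The entries discarded by the inversion decay at rate $g$ in the graph distance.
* **(A)** Finite levels are bounded by a constant multiple of the graph distance.

Statements (C1) and (C2) are conjectured there. The difficulty is that each truncation error feeds into later ones, so that the obvious estimates grow exponentially with the depth of the recursion.

### 1.2. Contributions

We settle both conjectures. The answer depends on the order inside the separators, which [Ett20] leaves arbitrary.

After recalling the algorithm in Section 2, we introduce *scattered* orders in Section 3 and show that nested dissection with bit-reversed separators is scattered. Section 4 proves (C1) and (C2) for every scattered order and bounds the error without using (A). It also gives a supernodal algorithm whose estimates remain uniform as $z$ approaches the spectrum. In the following comparison, $\omega\in(2,3]$ is any exponent attained by a matrix multiplication algorithm.

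| | Conjectures used | Error | Runtime, $d=2$ | Runtime, $d=3$ |
|---|---|---|---|---|
| [Ett20] | (C1), (C2) | $e^{-(2-o(1))gc}$ | $nc$ | $nc^3$ |
| Corollary 4.2 | none | $e^{-(2-o(1))gc}$ | $nc$ | $nc^3$ |
| Theorem 4.3 | none | $e^{-(2-\epsilon)gc}$, uniformly in $z$ | $nc^{\omega-2}$ | $nc^{2\omega-3}$ |

Section 5 shows that our exponent is optimal. It also shows that some condition on the order is necessary: with lexicographically ordered separators, (C1), (C2) and the error bound all fail, and the algorithm can break down at every large $c$.

### 1.3. Related work

Incomplete factorizations exist for M-matrices and H-matrices [MV77, Man80] but can break down for positive definite matrices [Ker78]. Their instabilities and their sensitivity to the order are well documented [DM89, CS97]. Recent papers study block incomplete selected inversion numerically [ABS26] and the rounding errors of level-based factorizations [ST26]. We know of no earlier proof or refutation of (C1) or (C2).

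The closest positive result is that of Schäfer, Sullivan and Owhadi [SSO21]. They prove stability of incomplete Cholesky factorization for elliptic kernel matrices, with an amplification factor exponential in the number of colours and levels and a truncation radius logarithmic in $n$. The idea of using colours and supernodes to limit error propagation is theirs. We instead charge elimination steps against the distance they cover. This gives constants independent of $n$ and the sharp exponent, and it covers the inversion step as well.

Comparison matrices are a standard tool for triangular systems [Hig02, Ch. 8], and fast matrix multiplication in nested dissection goes back to [LRT79]. Exact inversion on overlapping patches, in the spirit of [Yan91], is another route to bounds like Theorem 4.3, but it factorizes each region several times and says nothing about the incomplete algorithm. Our counterexample uses the destructive interference in the diamond chain of [VDMB00].

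## 2. Review of incomplete selected inversion

### 2.1. Fill and length functions

**Definition 2.1.** We fix the following notation.

* $\mathcal E\subset\mathbb R$ is a compact non-polar set containing the spectra of all leading principal submatrices of $H$. Any interval containing the spectrum of $H$ qualifies.
* $z\notin\mathcal E$, and $g=g_{\mathcal E}(z)>0$ is the Green's function of $\mathbb C\setminus\mathcal E$ with pole at infinity.
* $A=H-zI=LDL^T$ with $L$ unit lower triangular, and $U=LD$.
* $\rho$ is the distance in the graph of $H$. We take this graph to be connected, since components are processed independently. The set $\mathrm{nz}(H)$ consists of the nonzero positions and the diagonal.
* A *fill path* is a path whose interior vertices precede both ends. $\mathcal F$ is the set of pairs joined by a fill path, including the diagonal, and $\phi(i,j)$ is the length of a shortest one. For $i\ne j$ the level-of-fill is $\phi-1$.
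* $x\lesssim_\varepsilon e^{-gy}$ means that for every $\gamma<g$ we have $x\le Ce^{-\gamma y}$, with $C$ independent of $n$, $c$ and the indices.

The factor $L$ is supported in $\mathcal F$. If $(i,k),(j,k)\in\mathcal F$ and $k<\min(i,j)$, then $(i,j)\in\mathcal F$.

A *length function* is a symmetric function $\lambda\ge\rho$ on $\mathcal F$ that vanishes on the diagonal, is at most 1 on $\mathrm{nz}(H)$, and satisfies
$$\lambda(i,j)\le\lambda(i,k)+\lambda(j,k)\qquad\text{if }(i,k),(j,k)\in\mathcal F,\ k<\min(i,j).\tag{2.1}$$
Both $\phi$ and $\rho$ are length functions.

**Lemma 2.2.** *Let $p=k_0,\dots,k_r=q$ have consecutive pairs in $\mathcal F$ and interior terms smaller than $\min(p,q)$. Then $\lambda(p,q)\le\sum_t\lambda(k_{t-1},k_t)$.*

*Proof.* Delete immediate repetitions, remove a smallest interior term using (2.1), and repeat. ∎

### 2.2. The incomplete algorithms

For a cut-off $c\ge1$, the retained and dropped pairs are
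$$P=\{(i,j)\in\mathcal F:\lambda(i,j)\le c\},\qquad Q=\mathcal F\setminus P.$$
The choice $\lambda=\phi$ is the rule of [Ett20], with the cut-off shifted by one. All entries outside $P$ are zero in the following two algorithms.

**Algorithm 1 (factorization).** For $j=1,\dots,n$ and $i\ge j$ with $(i,j)\in P$, set
$$\tilde U(i,j)=A(i,j)-\sum_{k<j}\tilde U(i,k)\tilde L(j,k)^T,\qquad \tilde D(j)=\tilde U(j,j),\qquad \tilde L(i,j)=\tilde U(i,j)\tilde D(j)^{-1}.$$

**Algorithm 2 (inversion).** For $j=n,\dots,1$, set
$$B(i,j)=B(j,i)^T=-\sum_{k>j}B(i,k)\tilde L(k,j)\qquad(i>j,\ (i,j)\in P),$$
and then $B(j,j)=\tilde D(j)^{-1}-\sum_{k>j}B(j,k)\tilde L(k,j)$.

Put $\tilde A=\tilde L\tilde D\tilde L^T$. The entries discarded by Algorithm 1 form the matrix $E=\tilde A-A$, which is supported in $Q$. Those discarded by Algorithm 2 form the symmetric matrix $F$ with $F(i,j)=(B\tilde L)(i,j)$ for $i>j$, $(i,j)\notin P$, and zeros on $P$.

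The transposes allow an index to stand for a block of consecutive rows and columns, called a *supernode*. In that case $\mathcal F$ refers to the block graph. We write $|X|$ for the matrix of absolute values, or of spectral norms of the blocks. Inequalities between such matrices are entrywise.

### 2.3. Localization

By the Bernstein–Walsh theorem [Saf10], for each $\gamma<g$ there is a $K$ such that for every integer $r\ge0$ some polynomial $p_r$ of degree less than $r$ (with $p_0=0$) satisfies
$$\max_{\xi\in\mathcal E}\bigl|(\xi-z)^{-1}-p_r(\xi)\bigr|\le Ke^{-\gamma r}.\tag{2.2}$$
Let $\delta=\operatorname{dist}(z,\mathcal E)$. For $\mathcal E=[-1,1]$ one can take $\gamma=g$ and $K=3/\delta$. Indeed, the Chebyshev polynomials satisfy $|T_r(z)|\ge\sinh rg$, so the better of $p_r=0$ and $p_r(\xi)=(1-T_r(\xi)/T_r(z))/(\xi-z)$ has error at most $1/(\delta\max(1,\sinh rg))$.

The next lemma is the localization theorem of [Ett20], which uses the method of [DMS84]. We record the constants and allow blocks.

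**Lemma 2.3.** *Let $i\ge j$. Suppose that every path from $i$ to $j$ whose interior vertices precede $j$ has at least $r$ edges. Then*
$$|U|(i,j)\le|A|(i,j)+\|H\|_2^2\,Ke^{-\gamma\max(r-2,0)},\qquad\|D(j)^{-1}\|_2\le\delta^{-1}.$$

*Proof.* With $\ell=\{1,\dots,j-1\}$ we have $U(i,j)=A(i,j)-H(i,\ell)A(\ell,\ell)^{-1}H(\ell,j)$. The last product vanishes if the inverse is replaced by a polynomial in $H(\ell,\ell)$ of degree less than $r-2$. Now apply (2.2). Finally, $D(j)^{-1}$ is a diagonal block of the inverse of a leading submatrix of $A$. ∎

## 3. Scattered orders

### 3.1. Definition and construction

A *chain* $\pi$ is a sequence $k_0<\dots<k_m$, $m\ge0$, with consecutive pairs in $\mathcal F$. We write $m(\pi)=m$, and $\rho(\pi)$ and $\lambda(\pi)$ for the sums of the step lengths.

**Definition 3.1.** The distance $\rho$ has *growth* $(\nu,d)$ if every ball of radius $r$ contains at most $\nu(2r+1)^d$ indices. The order is *$h$-scattered* if
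$$m(\pi)\le\epsilon\,\rho(\pi)+h(\epsilon)\qquad\text{for all chains }\pi\text{ and all }\epsilon>0.$$

What matters is that the function $h$ can be chosen independently of $n$. This is impossible for a lexicographically ordered separator, which contains long chains of unit steps.

**Definition 3.2.** We call $H$ *local* if its indices are assigned to cells $x(i)\in\{1,\dots,M\}^d$, with at most $\nu$ per cell and $M^d=\mathcal O(n)$, so that $H(i,j)=0$ unless $\|x(i)-x(j)\|_\infty\le1$. Periodic boundary conditions are allowed if $M$ is a power of two.

Let $v(t)$ be the exponent of 2 in $t$, and define the *rank* of a cell by
$$\operatorname{rk}(x)=\max_{1\le a\le d}\bigl(d\,v(x_a)+a\bigr).$$
Sorting by increasing rank is geometric nested dissection, with the separators listed level by level. For $M=2^m-1$, for instance, the highest rank belongs to the middle plane $x_d=2^{m-1}$.

The *bit-reversal order* compares cells first by the vector of the last binary digits of their coordinates, then by the vector of the next digits, and so on. In this order every residue class modulo $2^s$ is contiguous. *Scattered nested dissection* sorts by rank and then by bit reversal, with remaining ties broken arbitrarily.

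The following lemma is stated so that it also applies to supernodes.

**Lemma 3.3.** *Give each index a position $y(i)$ in a box or torus as in Definition 3.2, with at most $\nu$ indices per position. Give it also a label that is either $0$ or equal to $d\,v(y_a(i))+a$ for some axis $a$. Sort by label and then by bit reversal of the position. If $\rho(i,j)\ge\|y(i)-y(j)\|_\infty$, then this order is $h$-scattered, with $h$ depending only on $\nu$ and $d$.*

*Proof.* Consider a chain with $\rho(\pi)=r$. Two coordinates with valuations $v<v'$ differ by at least $2^v$. Hence, among the labels on the chain that belong to one axis, all but the largest have $2^v\le r$. The chain therefore meets at most $q=1+d(2+\log_2(1+r))$ labels.

Fix $s$. The pair (label, position modulo $2^s$) never returns to an earlier value, so it changes fewer than $2^{sd}q$ times. Any other step that changes the position has length at least $2^s$. Since at most $\nu$ indices share a position,
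$$m(\pi)\le\nu\,(2^{-s}r+2^{sd}q).$$
Choose $s$ with $\nu2^{-s}\le\epsilon/2$, and note that $\nu2^{sd}q-\epsilon r/2$ is bounded above as a function of $r$. ∎

### 3.2. Cost and level-of-fill

The next two lemmas hold for every order that is sorted by rank. The first extends the cost estimate of [Ett20] to $\lambda=\rho$.

**Lemma 3.4.** *For local $H$, $d\ge2$ and $c\ge2$, Algorithms 1 and 2 take $\mathcal O(nc^{2d-3})$ operations. They use $\mathcal O(n\log c)$ memory if $d=2$ and $\mathcal O(nc^{d-2})$ if $d\ge3$.*

*Proof.* There are $\mathcal O(n2^{-v})$ indices $j$ with $\max_av(x_a(j))=v$. Fix one, and let $(i,j)\in P$ with $i>j$. The interior vertices of a fill path from $j$ to $i$ have no coordinate divisible by $2^{v+1}$. Hence $\|x(i)-x(j)\|_\infty\le\min(c,2^{v+1})$. Moreover, some coordinate of $x(i)$ is divisible by $2^v$.

Column $j$ thus has $\mathcal O(\min(c,2^v)^{d-1})$ entries, and the work for this column is quadratic in that number. Summing over $v$ gives the result. ∎

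**Lemma 3.5.** *If the graph of $H$ is the nonperiodic nearest-neighbour mesh on $\{1,\dots,M\}^d$, then $\phi\le\rho+2$ on $\mathcal F$.*

*Proof.* Let $(i,j)\in\mathcal F$ with $i>j$. The component $\Omega$ of $\{\operatorname{rk}\le\operatorname{rk}(j)\}$ containing $j$ is a box, and a fill path from $j$ to $i$ stays in $\Omega$ except possibly at $i$. If all coordinates of $j$ are odd, then $\Omega=\{j\}$ and $\phi=1$. Otherwise the vertices of rank $\operatorname{rk}(j)$ in $\Omega$ form one coordinate plane. This plane cuts $\Omega$ into two boxes of lower rank, at least one of them nonempty.

Let $i'=i$ if $i\in\Omega$. Otherwise let $i'$ be the unique neighbour of $i$ in $\Omega$; then $i'\le j$ and $\rho(i,j)=\rho(i',j)+1$. If $i'=j$, then $\phi=1$. If not, step from $j$ into one of the two boxes that contains or borders $i'$, follow a shortest path inside it, and step out to $i'$ if necessary. This takes at most $\rho(i',j)+2$ steps. Appending $i$ if $i\ne i'$ gives the required fill path. ∎

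## 4. Convergence

The error is governed by
$$\sigma=\min_{(p,q)\in Q}\bigl(\lambda(p,q)+\rho(p,q)\bigr),$$
with $\sigma=\infty$ if nothing is dropped. For $\lambda=\phi$, this is the least length of a closed walk that runs from $p$ to $q$ along a discarded fill path and returns by any route.

**Theorem 4.1.** *Let $\rho$ have growth $(\nu,d)$, let the order be $h$-scattered, and let $\lambda=\phi$ or $\lambda=\rho$. There is a $c_0$ such that for all $c\ge c_0$, Algorithm 1 meets no zero pivot and*
$$|E(i,j)|\lesssim_\varepsilon e^{-g\lambda(i,j)},\qquad|F(i,j)|\lesssim_\varepsilon e^{-g\rho(i,j)},\qquad\max_{\mathrm{nz}(H)}|A^{-1}-B|\lesssim_\varepsilon e^{-g\sigma}.$$
*The threshold $c_0$ and the implied constants depend only on $\mathcal E,z,\nu,d$ and $h$.*

**Corollary 4.2.** *Let $H$ be local and use scattered nested dissection. For $c\ge c_0$, the error on $\mathrm{nz}(H)$ is*

1. *$\lesssim_\varepsilon e^{-2gc}$ if $\lambda=\rho$;*
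2. *$\lesssim_\varepsilon e^{-2gc}$ if $\lambda=\phi$ and the graph is the nonperiodic nearest-neighbour mesh;*
3. *$\lesssim_\varepsilon e^{-gc}$ if $\lambda=\phi$ and the graph is arbitrary.*

*In each case the cost is that of Lemma 3.4.*

*Proof.* Lemma 3.3 shows that Theorem 4.1 applies. In the three cases we have $\sigma>2c$, $\sigma>2c-2$ (by Lemma 3.5) and $\sigma>c$. ∎

**Theorem 4.3.** *Let $d\ge2$ and $0<\epsilon<1$. Suppose that $k\times k$ matrices can be multiplied in $\mathcal O(k^\omega)$ operations, where $2<\omega\le3$. There is a $C=C(\epsilon,d)$ with the following property. Let $H$ be local with $\|H\|_2\le1$, let $\mathcal E=[-1,1]$ and $|z|\le2$, and let*
$$Cg^{-1}\log(10/\delta)\le c\le M.$$
*Then a supernodal version of Algorithms 1 and 2, which retains only pairs of cells at distance less than $c$, achieves*
$$\max_{\mathrm{nz}(H)}|A^{-1}-B|\le e^{-(2-\epsilon)gc}$$
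*in $\mathcal O(nc^{\omega(d-1)-d})$ operations. The constant in the operation count does not depend on $z$.*

Several comments are in order. For $\lambda=\phi$, the first two estimates of Theorem 4.1 are (C1) and (C2). Hypothesis (A) is not needed, and truncating by distance gives the rate $2g$ for every local Hamiltonian. The constants in Theorem 4.1 deteriorate as $g\to0$, whereas Theorem 4.3 only requires $c$ to exceed the localization length $1/g$ by a logarithmic factor. Finally, the value $\omega=2.372$ [ADV+25] gives runtimes $\mathcal O(nc^{0.372})$ and $\mathcal O(nc^{1.744})$ in two and three dimensions. The bound announced in [Ope26] would bring these exponents arbitrarily close to $1/4$ and $3/2$.

We prove the two theorems together. Sections 4.1 and 4.2 bound the errors by sums over chains, for any order. Section 4.3 evaluates these sums for scattered orders, and Section 4.4 concludes.

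**Notation for the proofs.** Indices may be supernodes.

* $\|X\|$ is the larger of the maximal row sum and the maximal column sum of $|X|$. This norm is monotone and submultiplicative.
* $W=|L-I|$, $N=(I-W)^{-1}$ and $\kappa=\|N\|$. Thus $N(i,j)$ is the sum, over all chains from $j$ to $i$, of the product of the entries of $W$ along the chain. In particular $|L|\le N$ and $|L^{-1}|\le N$.
* $w_t$ is column $t$ of $W$, and $N_t$ is defined like $N$ using only the columns before $t$. Thus $N_{t+1}=(I+w_te_t^T)N_t$, and $N_t$ counts the chains whose non-final vertices precede $t$.
* $\tilde W,\tilde w_t,\tilde N,\tilde N_t$ are the same objects for $\tilde L$.
* $R$ is the symmetric matrix supported in $Q$ with $R(i,j)=|U|(i,j)$ for $(i,j)\in Q$, $i>j$. We put $\tau=\|R\|$ and $\delta_0=1/\|D^{-1}\|$.

### 4.1. Incomplete $LDL^T$ factorization

**Lemma 4.4.** *Suppose that*
$$16\,\kappa^4\tau\le\delta_0.\tag{4.1}$$
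*Then all pivots $\tilde D(j)$ are invertible, $\|\tilde D-D\|\le\delta_0/2$, and $\|\tilde L-L\|\le8\kappa^3\tau/\delta_0$.*

*Proof.* Let $S_t$ be the exact Schur complement on the indices $\ge t$. On the same indices put
$$\tilde S_t(i,j)=A(i,j)-\sum_{k<t}\tilde U(i,k)\tilde L(j,k)^T.$$
Let $\hat S_t$ be $\tilde S_t$ with the dropped entries of row and column $t$ set to zero. The first columns of $S_t$ and $\hat S_t$ are the $t$-th columns of $U$ and $\tilde U$, and $\tilde S_{t+1}$ is the Schur complement of $\hat S_t$.

Write $l_t$ and $\tilde l_t$ for the subdiagonal parts of column $t$ of $L$ and $\tilde L$. Then $[-\tilde l_t,\ I]\,\hat S_t=[0,\ \tilde S_{t+1}]$ and $[-l_t,\ I]\,S_t=[0,\ S_{t+1}]$. Since $S_t$ is symmetric, we obtain the exact identity
$$\tilde S_{t+1}-S_{t+1}=[-\tilde l_t,\ I]\,(\hat S_t-S_t)\,[-l_t,\ I]^T.\tag{4.2}$$

Let $R_t$ be the part of $R$ on the pairs with smaller index $t$, and put $X_t=|\tilde S_t-S_t|+R_t$, padded with zeros. Then $|\hat S_t-S_t|\le X_t$, so (4.2) gives
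$$X_{t+1}\le(I+\tilde w_te_t^T)\,X_t\,(I+w_te_t^T)^T+R_{t+1}.$$
We have $X_1=R_1$ and $N_t,\tilde N_t\ge I$. As long as the pivots before $t$ are invertible, it follows that
$$X_t\le\tilde N_t(R_1+\dots+R_t)N_t^T\le\tilde N_tRN^T.\tag{4.3}$$

We now show by induction on $t$ that the pivots before $t$ are invertible and $\|\tilde N_t\|\le2\kappa$. This is trivial for $t=1$. If it holds for $t$, then (4.3) shows that the first $t$ columns of $\tilde U-U$ have norm at most $2\kappa^2\tau\le\delta_0/2$. Hence the first $t$ pivots have inverses of norm at most $2/\delta_0$. Restricted to these columns, the identity
$$\tilde L-L=\bigl((\tilde U-U)-L(\tilde D-D)\bigr)\tilde D^{-1}$$
bounds $\|\tilde L-L\|$ by $(1+\kappa)\,2\kappa^2\tau\cdot2/\delta_0\le8\kappa^3\tau/\delta_0\le1/(2\kappa)$. Let $Y$ consist of these columns of $|\tilde L-L|$. Then $\tilde N_{t+1}\le\sum_{k\ge0}(NY)^kN$, which has norm at most $2\kappa$. This completes the induction, and the estimates obtained at $t=n$ are the claim. ∎

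### 4.2. Incomplete selected inversion

**Lemma 4.5.** *Suppose that Algorithm 1 terminates. Let $\tilde w(\pi)$ be the product of the entries of $\tilde W$ along a chain $\pi$. For $(i,j)\in\mathcal F$,*
$$|B-\tilde A^{-1}|(i,j)\le\sum_{(p,q)\in Q}|\tilde A^{-1}|(p,q)\sum_{\pi,\pi'}\tilde w(\pi)\,\tilde w(\pi').$$
*Here $\pi$ runs over the chains from $i$ to $p$, and $\pi'$ over those from $j$ to $q$, whose non-final vertices precede both $p$ and $q$.*

*Proof.* The matrix $\tilde A^{-1}\tilde L=\tilde L^{-T}\tilde D^{-1}$ is upper triangular with diagonal $\tilde D^{-1}$. Therefore $\tilde A^{-1}$ satisfies the recurrences of Algorithm 2 at every pair.

Let $Z=B-\tilde A^{-1}$ on $\mathcal F$ and $Z=0$ elsewhere. If $(i,t),(k,t)\in P$ with $i,k>t$, then $(i,k)\in\mathcal F$. Subtracting the recurrences thus gives, for $i>t$ with $(i,t)\in P$,
$$Z(i,t)=-\sum_{k>t}Z(i,k)\tilde L(k,t),\qquad Z(t,t)=\sum_{k,k'>t}\tilde L(k,t)^TZ(k,k')\tilde L(k',t).$$
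On $Q$ we have $Z=-\tilde A^{-1}$.

Let $Y_t$ be the restriction of $|Z|$ to the indices $\ge t$. Let $R'_t$ be the restriction of $|\tilde A^{-1}|$ to the pairs of $Q$ with smaller index $t$. Then
$$Y_t\le(I+\tilde w_te_t^T)^T\,Y_{t+1}\,(I+\tilde w_te_t^T)+R'_t.$$
Iterating yields $|Z|\le\sum_t\tilde N_t^TR'_t\tilde N_t$, which is the assertion. ∎

### 4.3. Summation over chains

In the next proposition, $\rho$ may be any pseudometric for which $\lambda$ is a length function.

**Proposition 4.6.** *Let $\rho$ have growth $(\nu,d)$ and let the order be $h$-scattered. Suppose that for some $\alpha\ge0$ and $0<\theta\le\theta_0<1$,*
$$|U|(i,j)\le\theta^{\lambda(i,j)-\alpha},\qquad\|D^{-1}\|\le\theta^{-\alpha}.\tag{4.4}$$
*Then (4.1) holds for all $c\ge c_0(\alpha,\theta_0,\nu,d,h)$. Moreover, whenever (4.1) holds, for each $\epsilon\in(0,1)$ we have*
$$|E|(i,j)\le\theta^{(1-\epsilon)\lambda(i,j)-C},\qquad|F|(i,j)\le\theta^{(1-\epsilon)\rho(i,j)-C},\qquad\max_{\mathrm{nz}(H)}|A^{-1}-B|\le\theta^{(1-\epsilon)\sigma-C},$$
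*where $C=C(\epsilon,\alpha,\theta_0,\nu,d,h)$.*

*Proof.* The value of $C$ may change from line to line. Since $\theta\le\theta_0$, constant factors can be absorbed into $\theta^{-C}$.

*Step 1: a summation bound.* For fixed $\beta\ge0$ and $\epsilon>0$, we claim that
$$\sum_\pi\theta^{\epsilon\lambda(\pi)-\beta m(\pi)}\le\theta^{-C},\tag{4.5}$$
where $C$ also depends on $\beta$. The sum is over the chains with a prescribed first vertex, or over those with a prescribed last vertex.

The growth condition bounds $\sum_j\theta_0^{\epsilon\rho(i,j)/2}$ by a constant $V$. Choose $\beta'>0$ with $\theta_0^{\beta'}V\le1/2$. Since the order is scattered and $\lambda\ge\rho$, we have $(\beta+\beta')m(\pi)\le\epsilon\lambda(\pi)/2+C$. Each term of (4.5) is thus at most $\theta^{-C}\theta_0^{\epsilon\rho(\pi)/2+\beta'm(\pi)}$. The chains with $m$ steps then contribute at most $\theta^{-C}2^{-m}$, which proves the claim.

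*Step 2: the incomplete factor is localized.* By (4.4) we have $|L|\le\theta^{\lambda-2\alpha}$, so (4.5) gives $\kappa\le\theta^{-C}$. Since $\lambda>c$ on $Q$, the growth condition gives $\tau\le\theta^{(1-\epsilon/2)c-C}$. Together with $\delta_0\ge\theta^\alpha$, this proves (4.1) for large $c$.

Now assume (4.1). Lemma 4.4 shows that $\|\tilde D\|,\|\tilde D^{-1}\|\le\theta^{-C}$ and $\|\tilde L-L\|\le\theta^{(1-\epsilon/2)c-C}$. Because $\tilde L$ is supported where $\lambda\le c$,
$$|\tilde L|(i,j)\le\theta^{(1-\epsilon/2)\lambda(i,j)-C}.$$
Put $\vartheta=\theta^{1-\epsilon}$. A second application of (4.5) gives
$$\sum_\pi\tilde w(\pi)\,\vartheta^{-\lambda(\pi)}\le\theta^{-C},\tag{4.6}$$
and the same bound holds with $W$ in place of $\tilde W$.

Let $\|X\|_*$ be the norm $\|\cdot\|$ of the matrix with entries $|X|(i,j)\vartheta^{-\rho(i,j)}$. It is submultiplicative by the triangle inequality for $\rho$. By (4.6), both $\|N\|_*$ and $\|\tilde N\|_*$ are at most $\theta^{-C}$. Since $|\tilde A^{-1}|\le\tilde N^T|\tilde D^{-1}|\tilde N$, and likewise for $A$,
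$$\|A^{-1}\|_*,\ \|\tilde A^{-1}\|_*\le\theta^{-C}.\tag{4.7}$$

*Step 3: the discarded entries.* For $(i,j)\in Q$ with $i>j$ we have $E(i,j)=\sum_{k<j}\tilde L(i,k)\tilde D(k)\tilde L(j,k)^T$. By (2.1) and (4.6), applied to chains with one step, $|E|(i,j)\le\theta^{-C}\vartheta^{\lambda(i,j)}$.

Lemma 4.5 implies $|B|\le|\tilde A^{-1}|+\tilde N^T|\tilde A^{-1}|\tilde N$, so $\|B\|_*\le\theta^{-C}$. The lower triangle of $|F|$ is bounded by $|B|\tilde N$, and the estimate for $F$ follows.

*Step 4: the error.* Let $(i,j)\in\mathrm{nz}(H)$. We use $A^{-1}-\tilde A^{-1}=A^{-1}E\tilde A^{-1}$. For $(p,q)\in Q$,
$$\lambda(p,q)\ge\sigma-\rho(p,q)\ge\sigma-1-\rho(i,p)-\rho(q,j).$$
Step 3 and (4.7) therefore give
$$|A^{-1}-\tilde A^{-1}|(i,j)\le\theta^{-C}\vartheta^{\sigma-1}\|A^{-1}\|_*\|\tilde A^{-1}\|_*\le\theta^{-C}\vartheta^\sigma.$$

Next consider a term of the sum in Lemma 4.5. The reverse of $\pi$, the pair $(i,j)$ and the chain $\pi'$ together form a sequence to which Lemma 2.2 applies. Hence
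$$\rho(p,q)\ge\sigma-\lambda(p,q)\ge\sigma-1-\lambda(\pi)-\lambda(\pi').$$
By (4.7), the term is at most
$$\theta^{-C}\vartheta^{\sigma-1}\cdot\tilde w(\pi)\vartheta^{-\lambda(\pi)}\cdot\tilde w(\pi')\vartheta^{-\lambda(\pi')}.$$
The two chains determine $(p,q)$, so (4.6) bounds the sum of all terms by $\theta^{-C}\vartheta^\sigma$. Adding the two contributions completes the proof. ∎

### 4.4. Proofs of the theorems

*Proof of Theorem 4.1.* Let $g/2\le\gamma<g$ and $\theta=\theta_0=e^{-\gamma}$. Lemma 2.3 with $r=\phi(i,j)\ge\lambda(i,j)$ gives (4.4), with $\alpha$ depending only on $\gamma,\mathcal E$ and $z$. Take $c_0$ from Proposition 4.6 for $\gamma=g/2$. Condition (4.1) does not involve $\gamma$, so for $c\ge c_0$ the estimates of the proposition hold for every $\gamma$ and $\epsilon$. ∎

*Proof of Theorem 4.3.* (Construction.) Let $b$ be a power of two with $gb\ge\log(10/\delta)$ and $b\le M$. Give a cell $x$ the position $y=\lceil x/b\rceil$ and the type $T=\{a:b\mid x_a\}$. A supernode consists of all indices with the same position and type.

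Supernodes with $T=\emptyset$ are called *interiors* and receive the label 0. The others receive the label $\max_{a\in T}(d\,v(y_a)+a)$. We order the supernodes as in Lemma 3.3, which applies with $2^d$ in place of $\nu$. For supernodes $I,J$ we put $\lambda(I,J)=\rho(I,J)=\|y(I)-y(J)\|_\infty$, and we use the cut-off $c/b-1$. Retained cells are then less than $c$ apart, and $\sigma\ge2(c/b-1)$.

(Accuracy.) Put $\theta=e^{-gb}\le\delta/10\le1/5$. Cells of $I$ and $J$ are at least $b(\rho-1)+1$ apart. We apply Lemma 2.3 with $\gamma=g$ and $K=3/\delta$:

* If $\rho\ge2$, then $|U|(I,J)\le(3/\delta)\theta^{\rho-2}$.
* If $\rho\le1$, then $|U|(I,J)\le3+3/\delta\le\theta^{-1}$.

Hence (4.4) holds with $\alpha=3$ and $\theta_0=1/5$. Let $c_0$ and $C_1$ be the constants of Proposition 4.6 for $\epsilon/4$; they depend only on $\epsilon$ and $d$. Put
$$C_2=\max\{c_0+3,\ 2(C_1+2)/\epsilon\},\qquad C=2C_2,$$
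and let $b$ be the largest power of two not exceeding $c/C_2$. Such a $b$ exists because $\sinh g\le|z|\le2$ implies $g<\log5\le\log(10/\delta)$. It satisfies $gb>gc/C\ge\log(10/\delta)$, as required. The error is at most
$$\theta^{(2-\epsilon/2)c/b-C_1-2}\le\theta^{(2-\epsilon)c/b}=e^{-(2-\epsilon)gc}.$$

(Cost.) There are $\mathcal O(nb^{-d})$ supernodes, and $c/b<C$. A supernode that is not an interior has $\mathcal O(b^{d-1})$ indices and $\mathcal O(1)$ retained later neighbours, none of them an interior. Its column requires $\mathcal O(1)$ dense products and one inversion, hence $\mathcal O(b^{\omega(d-1)})$ operations [BH74].

The interiors come first and are not coupled to one another, so nothing is dropped in their columns. For an interior, Algorithm 1 needs only its Schur complement update to the adjacent supernodes. Algorithm 2 needs only its entries in $\mathrm{nz}(H)$, given the block of $B$ on those supernodes; no other column reads them. These are the two sweeps of exact selected inversion, which we carry out by nested dissection of the interior with dense frontal matrices [LRT79].

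At scale $2^v\le b$ there are $\mathcal O((b2^{-v})^d)$ fronts of order $\mathcal O(2^{v(d-1)})$. Their pivot blocks are invertible, since every principal submatrix of $A$ is. Because $\omega(d-1)>d$, the total per interior is $\mathcal O(b^{\omega(d-1)})$. Multiplying by the number of supernodes proves the claim. ∎

## 5. Examples

We first show that the exponent in Theorem 4.1 is attained.

**Example 5.1 (sharpness).** Take a cycle with three marked vertices $p,q,r$, numbered last and in this order. The arc $pq$ has $k$ edges, and the arcs $qr$ and $rp$ have $l$ edges each, where $k\ge2l$ are powers of two. Order the interior of each arc by repeated bisection. The steps of a chain at least double in length until a marked vertex is reached, so the order is scattered uniformly in $k$ and $l$.

Let $H$ be minus the adjacency matrix, $\mathcal E=[-2,2]$ and $z=-2\cosh g$. With $\lambda=\phi$ and $c=k-1$, only the pair $\{p,q\}$ is dropped, and $\sigma=k+2l$.

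Eliminating an arc of $m$ edges couples its ends with weight $-s_m$, where $s_m=\sinh g/\sinh mg$. Let $\alpha$ be the common diagonal entry at $p$ and $q$ after all arcs are eliminated. Then
$$\tilde D(r)-D(r)=\frac{2s_l^2s_k}{\alpha(\alpha-s_k)}.$$
The numbers $\alpha$, $\alpha-s_k$, $D(r)$ and $\tilde D(r)$ lie in $[2\cosh g-2,\,2\cosh g]$. Hence $A^{-1}(r,r)-B(r,r)=D(r)^{-1}-\tilde D(r)^{-1}$ is of exact order $e^{-g\sigma}$.

For $k=2l$ we get $\sigma=2c+2$, so the rate $2g$ cannot be improved. For $k=4l$ we have $\phi\le2\rho$ but $\sigma=\frac32(c+1)$. Thus (A) does not imply the rate $2g$, even when (C1) and (C2) hold.

Our last result shows that the condition on the order cannot be removed. It applies to standard nested dissection, for which (A) holds by Lemma 3.5.

**Theorem 5.2.** *Let $c\ge17$, $M=2^m-1\ge c$, $z=-1$ and $\lambda=\phi$. Order the nearest-neighbour mesh on $\{1,\dots,M\}^3$ in any way such that the middle plane comes last, in lexicographic order. Each of the following occurs for some real symmetric $H$ whose graph is this mesh and which satisfies $\|H\|_2\le0.998$:*

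1. *$\max|E|\ge10^{-4}\,(7/5)^c$.*
2. *The algorithms terminate, but $\max|F|$ and $\max_{\mathrm{nz}(H)}|A^{-1}-B|$ exceed any prescribed number.*
3. *Algorithm 1 meets a zero pivot.*

*Proof.* (Construction.) Put $T=c-2\ge15$. Translate the mesh so that the last plane is $x_3=0$ and contains $\{0,\dots,T\}^2\times\{0\}$. This plane is sorted by $x_2$ and then by $x_1$. Mark the vertices
$$i=(0,T,0),\qquad y_t=(0,t,1)\ \ (0\le t\le T),\qquad a_t=(t,t,0)\ \ (0\le t\le T-1),$$
$$o_t=(t+1,t,0),\qquad u_t=(t,t+1,0)\qquad(0\le t\le T-2).$$
The $y_t$ precede the other marked vertices, and $a_t<o_t<u_t<a_{t+1}<i$.

Let $p=2/25$, $q=7/10$, $0\le s\le1$ and $0\le\eta\le10^{-4}$. The matrix $H$ has zero diagonal and the following edge weights:

* $-2/5$ along the path $a_0,y_0,\dots,y_T$, and $-2s/5$ on the edge $y_Ti$;
* $H(a_t,o_t)=H(a_t,u_t)=-p$, $\;H(a_{t+1},o_t)=q$ and $H(a_{t+1},u_t)=-q$;
* $\eta$ on every other edge of the mesh.

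For $\eta=0$, replace the basis vectors $o_t,u_t$ by $(o_t\pm u_t)/\sqrt2$. Then $H$ splits into a weighted path of norm at most $4/5$ and blocks of norm at most $\sqrt{2p^2+2q^2}<0.997$. The remaining edges add at most $6\eta$. So $\|H\|_2\le0.998$, and $A=I+H$ is positive definite.

(Pattern.) We use the pattern $P$ of the full mesh for all $s$ and $\eta$. The distances from $i$ to $u_t$, $a_t$ and $o_t$ are $T-1$, $T$ and $T+1$. A detour through the plane $x_3=1$ costs two steps, so $(i,u_t)$ and $(i,a_t)$ are retained.

By parity, a path from $i$ to $o_t$ of length at most $T+2$ is a shortest path. It therefore passes through $(1,T,0)$ or $(0,T-1,0)$, both of which come after $o_t$. So $(i,o_t)$ is dropped. The remaining fill that occurs at $\eta=0$ lies along the path $a_0,y_0,\dots,y_T,i$ of length $c$, or at the pairs $(u_t,o_t)$. All of it is retained.

(Elimination at $\eta=0$.) The rows before $i$ are factorized exactly and have positive pivots. With $\beta_t=p^2/D(a_t)$, direct elimination gives
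$$L(o_t,a_t)=L(u_t,a_t)=-\frac p{D(a_t)},\qquad L(u_t,o_t)=-\frac{\beta_t}{1-\beta_t},\qquad D(u_t)=\frac{1-2\beta_t}{1-\beta_t},$$
$$L(a_{t+1},o_t)=\frac q{1-\beta_t},\qquad L(a_{t+1},u_t)=-q,\qquad D(a_{t+1})=1-2q^2=\frac1{50}.$$
Put $\xi_t=\tilde U(i,a_t)$. In the exact factorization, the contributions of $o_t$ and $u_t$ to the entry $(i,a_{t+1})$ cancel. Here $\tilde U(i,o_t)=0$, so
$$\tilde U(i,u_t)=\frac{p\,\xi_t}{D(a_t)},\qquad\xi_{t+1}=\frac{pq}{D(a_t)}\,\xi_t.$$
The last factor equals $14/5$ for $t\ge1$. For $t=0$ it is at least $pq$, since $D(a_0)\le1$.

The tridiagonal submatrix of $A$ on $y_0,\dots,y_T$ has determinant $\frac53\bigl((4/5)^{T+2}-(1/5)^{T+2}\bigr)$, and $|\xi_0|$ equals $s(2/5)^{T+2}$ divided by this determinant. Hence $|\xi_0|\ge\frac35s\,2^{-T-2}$, and
$$|\xi_{T-1}|\ge10^{-3}s\,(7/5)^T.$$
Row $i$ of $\tilde U$ is proportional to $s$ off the diagonal. Therefore $\tilde D(i)=1-s^2\Gamma$ with
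$$\Gamma\ge50\cdot10^{-6}\,(7/5)^{2T}>1.$$

(Conclusion.) We have $E(i,o_{T-2})=-\xi_{T-1}/q$. At $s=1$ this exceeds $5\cdot10^{-4}(7/5)^c$ in modulus.

Column $i$ of $\tilde L$ vanishes below the diagonal, so $B(i,i)=1/\tilde D(i)$. Algorithm 2 then gives
$$B(i,a_{T-1})=-50\,\xi_{T-1}B(i,i),\qquad B(i,u_{T-2})=-\Bigl(35+\frac{170}{63}\Bigr)\xi_{T-1}B(i,i),$$
and consequently
$$F(i,o_{T-2})=-\Bigl(35-\frac{80}{63}\Bigr)\xi_{T-1}B(i,i).$$
Both $B(i,i)$ and this entry of $F$ are unbounded as $s\to\Gamma^{-1/2}$, while $|A^{-1}(i,i)|\le500$.

For a fixed pattern, the output is continuous in $H$ wherever the pivots are nonzero. So statements 1 and 2 persist for small $\eta>0$, and then the graph is the full mesh.

Finally, for small $\eta>0$ the pivots before $i$ are positive and independent of $s$. The pivot $\tilde D(i)$ is continuous in $s$, positive at $s=0$ and negative at $s=1$. It therefore vanishes for some $s\in(0,1)$, which proves statement 3. ∎

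## 6. Conclusion

Localization of the exact factor does not by itself make incomplete selected inversion accurate. It may be caused by cancellations that truncation destroys, and a long chain of short elimination steps can then amplify the damage exponentially. Scattered orders contain no such chains. For them the algorithm converges with the optimal exponent $g\sigma$. Obtaining such an order only requires a permutation inside the separators, and it leaves the asymptotic cost unchanged. The supernodal version provides this guarantee for cut-offs within a logarithmic factor of the localization length, which is the regime relevant to poles close to the spectrum.

Our analysis assumes exact arithmetic. Like [Ett20], it takes the rate $g$ from a set containing the spectra of all leading submatrices, which for an insulator may be larger than the spectrum of $H$. It also leaves open whether the natural order on line separators is safe for the two-dimensional nearest-neighbour mesh, since the construction in Theorem 5.2 needs a two-dimensional separator.
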